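\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\prelie}{\operatorname{PreLie}}
\newcommand{\prelieh}{\operatorname{CycPreLie}}
\newcommand{\lie}{\operatorname{Lie}}
\newcommand{\perm}{\operatorname{Perm}}
\newcommand{\refl}{\operatorname{Reflex}}
\newcommand{\indec}{\operatorname{Indec}}
\newcommand{\rela}{\operatorname{Rela}}
\newcommand{\vone}{\mathrm{v}=1}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\sous}{\triangleleft}
\newcommand{\bp}[2]{\langle #1\,,\,#2 \rangle}
\newcommand{\hada}{\odot}

\newenvironment{proof}{\begin{trivlist}\item{\bf{Proof.}}}
  {\hfill\rule{2mm}{2mm}\end{trivlist}}

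\title{A short proof of Chapoton's isomorphism\\ for the Lie generators of the PreLie operad}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  Chapoton constructed an isomorphism that describes the quotient of
  the $\prelie$ operad by Lie brackets in terms of its anticyclic
  structure. We give a short proof of his theorem by writing down the
  inverse map. The argument consists of one induction on monomials and
  one computation with three terms. The freeness of $\prelie$ as a
  $\lie$-module, which the original proof takes as input, becomes a
  corollary.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The purpose of this article is to explain, by elementary means, a link
between two structures carried by the operad of pre-Lie algebras.

The first is the commutator bracket. Free pre-Lie algebras are spanned
by rooted trees \cite{CL}, and Foissy \cite{Foissy} found that they are
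free as Lie algebras. The operadic form of this result
\cite{ChFree,BL} reads $\prelie\simeq\lie\circ\indec$, where $\indec$
is the quotient of $\prelie$ by all brackets. The second is the
anticyclic structure \cite{ChAnti}, encoded by the target $\prelieh$ of
the universal invariant antisymmetric form. By comparing characters,
Chapoton \cite{ChFree} discovered that
\begin{equation*}
  \indec(n)\simeq\refl(n)\otimes\prelieh(n)\qquad(n\geq 2),
\end{equation*}
with $\refl(n)=\QQ^n/\QQ(1,\dots,1)$. The main theorem of \cite{ChFine}
realises this by an explicit map $\mu$, which is part of an isomorphism
$(\rho,\psi,\mu)$ of short exact sequences. This is the theorem that we
reprove. The same article embeds the cyclic Lie module in $\prelie$ and
conjectures that $\indec$ is the free operad on that module. Dotsenko
\cite{Dotsenko} has proved the conjecture, by a method that does not
involve $\prelieh$ or $\mu$. We know of no earlier proof that $\mu$ is
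an isomorphism other than the original one.

That proof starts from the freeness theorem. It reduces trees to
root-valence $1$ through four lemmas, builds $\rho$ by a recursion in
four steps, and concludes by a count that needs the dimension of
$\indec(n)$, obtained in \cite{ChFree} from a spectral sequence.

Our observation is that $\mu$ has the simple inverse
\begin{equation*}
  x\sous y\ \longmapsto\ \Big(\sum_{i\text{ occurs in }x}e_i\Big)\otimes\bp{x}{y},
\end{equation*}
where the $e_i$ are the standard generators of $\refl(n)$. Both the
pre-Lie relation and the bracket produce the coefficient
$e_1+\dots+e_n=0$, so this is well defined on $\indec$. The formula
also suggests a statement, Lemma \ref{key}, that is proved by an
immediate induction and replaces both the reduction to root-valence $1$
and the recursive construction of $\rho$. The two arguments occupy
\S\,\ref{down} and \S\,\ref{up}, and use neither freeness nor
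dimensions. The full theorem, with the two identities for $\rho$ given
in \cite{ChFine}, is then Theorem \ref{main}. The only result on
pre-Lie algebras that we quote without proof is the basis of rooted
trees.

The statement and the maps $\rho,\psi,\mu$ are Chapoton's. Proposition
\ref{gamma} and Corollary \ref{free} are known results, proved here by
known methods to keep the text self-contained. Our inverse map is an
analogue of the classical cocycle of current Lie algebras with values
in $1$-forms modulo exact forms \cite{Kassel}. The induction of Lemma
\ref{key} parallels the usual proof of Kontsevich's identity
$\sum_i[x_i,\partial f/\partial x_i]=0$ for cyclic words
\cite{Kontsevich}.

\section{Setting and notations}

An $\sym$-module $P$ is a functor from finite sets and bijections to
vector spaces over $\QQ$. All ours vanish on the empty set. We use the
two products
\begin{equation*}
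  (P\otimes Q)(I)=\bigoplus_{I=J\sqcup K}P(J)\otimes Q(K),
  \qquad (P\hada Q)(I)=P(I)\otimes Q(I).
\end{equation*}
Exterior powers and Lie algebras are taken with respect to $\otimes$.
The generating series of $P$ is $\sum_n\dim P(n)\,z^n/n!$. If this
series is $g$, then the free Lie algebra $\lie\circ P$ has series
$-\log(1-g)$.

For $x\in P(J)$, we call $J$ the index set of $x$ and put $|x|=|J|$.
Elements of $\sym$-modules that are multiplied or paired always have
disjoint index sets. Substitution for the index $i$ is written
$\circ_i$. The maps in our statements are defined one finite set at a
time, by formulas that commute with relabelling, so they are morphisms
of $\sym$-modules.

\section{The $\prelie$ operad and its invariant form}

Given a bilinear product $\sous$, put $[u,v]=u\sous v-v\sous u$. The
product is pre-Lie if
\begin{equation}
  \label{axiom}
  (u\sous v)\sous w-(u\sous w)\sous v-u\sous[v,w]=0,
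\end{equation}
and the bracket then satisfies the Jacobi identity. A \textbf{monomial}
on $I$ is a parenthesised product in which each element of $I$ occurs
exactly once. The space $\prelie(I)$ is the span of these monomials in
the free pre-Lie algebra on $I$.

By \cite{CL}, the rooted trees with vertex set $I$ form a basis of
$\prelie(I)$, in which $S\sous T$ is the sum of all graftings of the
root of $T$ on a vertex of $S$.

The first lemma only expresses that $\prelie$ is presented by
\eqref{axiom}.

\begin{lemma}
  \label{outer}
  For $|I|\geq2$, the product $(\prelie\otimes\prelie)(I)\to\prelie(I)$
  is onto, and its kernel is spanned by the tensors
  \begin{equation}
    \label{kernel}
    (u\sous v)\otimes w-(u\sous w)\otimes v-u\otimes[v,w].
  \end{equation}
\end{lemma}
\begin{proof}
  Write $\prelie=M/N$, where $M$ has the formal monomials as a basis.
  Then $N$ is spanned by the left sides of \eqref{axiom}, multiplied
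  zero or more times, on either side, by monomials. A formal monomial
  on $I$ is a product of two others in exactly one way, so
  $M(I)=(M\otimes M)(I)$. The spanning elements of $N(I)$ that were
  multiplied at least once span $(N\otimes M+M\otimes N)(I)$, and the
  quotient by this subspace is $(\prelie\otimes\prelie)(I)$. The
  remaining ones give \eqref{kernel}.
\end{proof}

The $\sym$-module $\prelieh$ is the quotient of $\Lambda^2\prelie$ by
the relations
\begin{equation}
  \label{inv}
  \bp{u\sous v}{w}=\bp{u}{[v,w]}=\bp{v}{u\sous w}
  \qquad(u,v,w\in\prelie),
\end{equation}
where $\bp{x}{y}$ is the class of $x\wedge y$. The second equality
follows from the first by exchanging $v$ and $w$. The relations are
stable under substitution.

The next statement is the anticyclicity of $\prelie$
\cite[\S\,5.3]{ChAnti}, which is needed to define the maps of the
theorem. The proof uses the standard phase space of a pre-Lie algebra
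\cite{Kupershmidt,Bai}.

\begin{proposition}
  \label{gamma}
  Given $i\in I$, each $t\in\prelieh(I)$ can be written in exactly one
  way as $t=\bp{i}{\Gamma_i(t)}$ with
  $\Gamma_i(t)\in\prelie(I\setminus\{i\})$.
\end{proposition}
\begin{proof}
  For existence, we may take $t=\bp{x}{y}$ with $x$ a monomial
  containing $i$. As long as $x\neq i$, \eqref{inv} lets us replace $x$
  by its factor containing $i$.

  For uniqueness, let $A$ be the free pre-Lie algebra on
  $I\setminus\{i\}$. Extend its product to $A\oplus A^*$ by
  $A^*\sous A^*=0$ and
  \begin{equation*}
    (f\sous v)(z)=f([v,z]),\qquad (v\sous f)(z)=f(v\sous z),
  \end{equation*}
  so that $[f,v](z)=-f(z\sous v)$. Let $\omega$ be the antisymmetric
  form that vanishes on $A$ and on $A^*$ and satisfies
  $\omega(f,v)=f(v)$. To verify \eqref{axiom}, and \eqref{inv} for
  $\omega$, we need only consider the case where exactly one argument
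  is some $f\in A^*$. For $u=f$ and for $v=f$, the left side of
  \eqref{axiom} takes at $z$ the values
  \begin{gather*}
    f\big([v,[w,z]]-[w,[v,z]]-[[v,w],z]\big)=0,\\
    f\big(u\sous[w,z]-(u\sous w)\sous z+(u\sous z)\sous w\big)=0,
  \end{gather*}
  and the case $w=f$ follows by antisymmetry. According as $f$ is $u$,
  $v$ or $w$, both $\omega(u\sous v,w)$ and $\omega(u,[v,w])$ equal
  $f([v,w])$, $f(u\sous w)$ or $-f(u\sous v)$.

  We can therefore evaluate $\prelieh(I)$ by means of $\omega$, sending
  $i$ to $f$ and the other indices to themselves. This takes
  $\bp{i}{y}$ to $f(y)$. Since $f$ is arbitrary, $\bp{i}{y}=0$ forces
  $y=0$.
\end{proof}

\section{Two sequences}

Let $\perm(I)$ be the vector space with basis $(e_i)_{i\in I}$, and
$\refl(I)$ its quotient by the line through $\sum_{i\in I}e_i$. With
$\iota(t)=\sum_{i\in I}e_i\otimes t$, the sequence
\begin{equation}
  \label{top}
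  0\to\prelieh\stackrel{\iota}{\longrightarrow}\perm\hada\prelieh
  \stackrel{p}{\longrightarrow}\refl\hada\prelieh\to0
\end{equation}
is exact. When $x$ has index set $J\subseteq I$, we write
\begin{equation*}
  e_x=\sum_{j\in J}e_j.
\end{equation*}

Let $\pi\colon\prelie\to\indec$ be the quotient by the span of all
brackets, and let $\indec_{\geq2}$ be the part of $\indec$ in degrees
at least $2$. Let $\rela$ be the quotient of $\Lambda^2\prelie$ by the
elements
\begin{equation}
  \label{jacobi}
  [u,v]\wedge w+[v,w]\wedge u+[w,u]\wedge v.
\end{equation}
The formula $\delta(x\wedge y)=[x,y]$ defines a map
$\delta\colon\rela\to\prelie$. It commutes with substitution, and its
image is $\ker\pi$.

Finally, let $\prelie_{\vone}$ be the span of the trees of root-valence
$1$, meaning that the root has exactly one child, and put
$\rela_{\vone}=\delta^{-1}(\prelie_{\vone})$. Restriction gives a
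sequence
\begin{equation}
  \label{bottom}
  0\to\rela_{\vone}\stackrel{\delta}{\longrightarrow}\prelie_{\vone}
  \stackrel{\pi}{\longrightarrow}\indec_{\geq2}\to0,
\end{equation}
whose exactness is part of what we shall prove.

\section{Isomorphism of the two sequences}

We now construct, column by column, the diagram
\begin{equation}
  \label{diagram}
  \vcenter{\xymatrix@C=1.3pc{
    0\ar[r]&\prelieh\ar[d]^{\rho}\ar[r]^-{\iota}&
    \perm\hada\prelieh\ar[d]^{\psi}\ar[r]^-{p}&
    \refl\hada\prelieh\ar[d]^{\mu}\ar[r]&0\\
    0\ar[r]&\rela_{\vone}\ar[r]^-{\delta}&
    \prelie_{\vone}\ar[r]^-{\pi}&\indec_{\geq2}\ar[r]&0
  }}
\end{equation}
All its terms vanish in degree $1$, so we fix a set $I$ with $n\geq2$
elements.

\subsection{Middle column}

As in \cite{ChFine}, put
\begin{equation*}
  \psi(e_i\otimes t)=i\sous\Gamma_i(t).
\end{equation*}
By Prop.~\ref{gamma}, the elements $e_i\otimes\bp{i}{T}$, for $i\in I$
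and $T$ a rooted tree on $I\setminus\{i\}$, form a basis of
$(\perm\hada\prelieh)(I)$. Their images $i\sous T$ list each tree of
root-valence $1$ once. Hence $\psi$ is an isomorphism.

\subsection{Right column (down)}
\label{down}

A \textbf{splitting} of $t\in\prelieh(I)$ is a pair $(x,y)$ of elements
of $\prelie$, with complementary index sets in $I$, such that
$\bp{x}{y}=t$.

\begin{lemma}
  \label{key}
  If $(x,y)$ is a splitting of $t$ and $x$ is a monomial, then
  \begin{equation}
    \label{half}
    \psi(e_x\otimes t)=x\sous y+\sum_{k=1}^{|x|-1}[a_k,b_k]
  \end{equation}
  for some splittings $(a_k,b_k)$ of $t$.
\end{lemma}
\begin{proof}
  We use induction on $|x|$. If $x$ is a single index, this is the
  definition of $\psi$. Otherwise $x=u\sous v$ for monomials $u,v$, and
  $e_x=e_u+e_v$. By \eqref{inv}, both $(u,[v,y])$ and $(v,u\sous y)$
  are splittings of $t$. By induction, $\psi(e_x\otimes t)$ is then the
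  sum of $|x|-2$ brackets of splittings and of
  \begin{equation*}
    u\sous[v,y]+v\sous(u\sous y)=(u\sous v)\sous y+[v,u\sous y],
  \end{equation*}
  where the equality is \eqref{axiom}.
\end{proof}

The space $\prelieh(I)$ is spanned by the elements $t=\bp{x}{y}$ with
$x$ and $y$ monomials. For such a $t$, add the equations \eqref{half}
for the splittings $(x,y)$ and $(y,-x)$. The two products combine into
$[x,y]$, and we get
\begin{equation}
  \label{whole}
  \psi\iota(t)=\sum_{k=1}^{n-1}[a_k,b_k],
  \qquad\text{with }\bp{a_k}{b_k}=t\text{ for all }k.
\end{equation}
In particular $\pi\psi\iota=0$. So there is a unique map $\mu$ with
$\mu p=\pi\psi$.

\subsection{Right column (up)}
\label{up}

\begin{theorem}
  \label{inverse}
  The map $\mu\colon\refl\hada\prelieh\to\indec_{\geq2}$ is an
  isomorphism. Its inverse $\nu$ is given by
  \begin{equation}
    \label{nu}
    \nu\pi(x\sous y)=p\big(e_x\otimes\bp{x}{y}\big).
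  \end{equation}
\end{theorem}
\begin{proof}
  Define a linear map $\beta$ on $(\prelie\otimes\prelie)(I)$ by
  $\beta(x\otimes y)=e_x\otimes\bp{x}{y}$. Consider a tensor
  \eqref{kernel} and put $t=\bp{u}{[v,w]}$. By \eqref{inv} we have
  $\bp{u\sous v}{w}=t$ and $\bp{u\sous w}{v}=-t$, so $\beta$ sends this
  tensor to
  \begin{equation*}
    \big((e_u+e_v)+(e_u+e_w)-e_u\big)\otimes t=\iota(t).
  \end{equation*}
  By Lemma \ref{outer}, $p\beta$ therefore factors through
  $\prelie(I)$. The resulting map kills brackets, because
  \begin{equation*}
    \beta(x\otimes y-y\otimes x)=(e_x+e_y)\otimes\bp{x}{y}
    =\iota(\bp{x}{y}).
  \end{equation*}
  Thus \eqref{nu} defines a map $\nu$. We have $\nu\mu=\mathrm{id}$,
  since
  \begin{equation*}
    \nu\mu p(e_i\otimes t)=\nu\pi\big(i\sous\Gamma_i(t)\big)
    =p(e_i\otimes t)
  \end{equation*}
  for all $i$ and $t$. We also have $\mu\nu=\mathrm{id}$, since for a
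  monomial $x\sous y$ Lemma \ref{key} gives
  \begin{equation*}
    \mu\nu\pi(x\sous y)=\pi\psi\big(e_x\otimes\bp{x}{y}\big)
    =\pi(x\sous y).
  \end{equation*}
\end{proof}

As $\pi\psi=\mu p$ with $\psi$ and $\mu$ bijective, it follows at once
from \eqref{top} that
\begin{equation}
  \label{exact}
  \pi(\prelie_{\vone})=\indec_{\geq2}
  \qquad\text{and}\qquad
  \prelie_{\vone}\cap\ker\pi=\psi\iota(\prelieh).
\end{equation}

\subsection{Left column}

It remains to identify $\ker\pi$ with $\rela$. This is done in
\cite{ChFine} by quoting the freeness theorem. Here Theorem
\ref{inverse} supplies the dimensions of $\indec$, so freeness follows
from the comparison of series that ends \cite{ChFree}.

\begin{corollary}
  \label{free}
  The Lie algebra $\prelie$ is isomorphic to $\lie\circ\indec$, and
  $\delta\colon\rela\to\prelie$ is injective.
\end{corollary}
\begin{proof}
  Let $f$ and $g$ be the generating series of $\prelie$ and $\indec$.
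  Removing the root of a tree shows that $f=ze^f$. We have
  $\dim\indec(1)=1$, and $\dim\indec(m+1)=m\dim\prelie(m)$ for $m\geq1$
  by Th.~\ref{inverse} and Prop.~\ref{gamma}. Hence
  $g'=1+zf'=e^{-f}f'$, that is, $-\log(1-g)=f$.

  An equivariant section of $\pi$ extends to a morphism of Lie algebras
  $\lie\circ\indec\to\prelie$, which is onto by induction on the
  degree. The two sides have the same generating series, so it is
  bijective.

  For a free Lie algebra $F$, the kernel of the bracket
  $\Lambda^2F\to F$ is spanned by the elements \eqref{jacobi}. This is
  the standard equality $H_2(F)=0$; it is proved as Lemma \ref{outer},
  with antisymmetry and the Jacobi identity in place of \eqref{axiom}.
  So $\delta$ is injective.
\end{proof}

The map $x\wedge y\mapsto\bp{x}{y}$ descends to a map
$\kappa\colon\rela\to\prelieh$. Indeed, \eqref{inv} gives
$\bp{[u,v]}{w}=\bp{u}{[v,w]}+\bp{v}{[w,u]}$, which says that
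\eqref{jacobi} is sent to $0$.

\begin{theorem}[Chapoton]
  \label{main}
  There is a unique map $\rho\colon\prelieh\to\rela_{\vone}$ with
  $\delta\rho=\psi\iota$. Both rows of \eqref{diagram} are exact, and
  $(\rho,\psi,\mu)$ is an isomorphism between them. Moreover, for
  $t\in\prelieh(I)$, $i\in I$ and $s\in\prelie(K)$ with $K$ disjoint
  from $I$,
  \begin{gather}
    \label{trace}
    \kappa\rho(t)=(|I|-1)\,t,\\
    \label{compo}
    \rho(t\circ_i s)=\rho(t)\circ_i s
    -\rho(\bp{\#}{s})\circ_\#\Gamma_i(t)+\Gamma_i(t)\wedge s,
  \end{gather}
  where $\#$ is a new index.
\end{theorem}
\begin{proof}
  By Cor.~\ref{free}, $\delta$ is a bijection from $\rela_{\vone}$ to
  $\prelie_{\vone}\cap\ker\pi$. By \eqref{exact}, the row
  \eqref{bottom} is then exact, and $\rho=\delta^{-1}\psi\iota$ is
  defined and bijective. This proves the isomorphism of exact
  sequences.

  For $t$ as in \eqref{whole}, we get
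  $\rho(t)=\sum_{k=1}^{n-1}a_k\wedge b_k$, and $\kappa$ sends each term
  to $t$. This proves \eqref{trace}.

  For \eqref{compo}, put $r=\Gamma_i(t)$ and $t'=\bp{\#}{s}$, so that
  $t\circ_i s=\bp{s}{r}=-t'\circ_\# r$. Substituting in
  $t=\bp{j}{\Gamma_j(t)}$ and in $t'=\bp{j}{\Gamma_j(t')}$ shows that
  $\Gamma_j(t\circ_i s)$ is $\Gamma_j(t)\circ_i s$ for
  $j\in I\setminus\{i\}$, and is $-\Gamma_j(t')\circ_\# r$ for
  $j\in K$. Summing $j\sous\Gamma_j(t\circ_i s)$ over all these $j$
  gives
  \begin{equation*}
    \psi\iota(t\circ_i s)=\big(\psi\iota(t)\circ_i s-s\sous r\big)
    -\big(\psi\iota(t')\circ_\# r-r\sous s\big).
  \end{equation*}
  This is the image of \eqref{compo} under the injective map $\delta$.
\end{proof}

The proof of Lemma \ref{key} computes $\rho$. For instance, take
$t=\bp{a}{b\sous(c\sous d)}$. Starting from the splitting
$(b\sous(c\sous d),-a)$, the induction produces the brackets of
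$(c\sous d,-b\sous a)$ and of $(d,-c\sous(b\sous a))$. Therefore
\begin{equation*}
  \rho(t)=a\wedge\big(b\sous(c\sous d)\big)-(c\sous d)\wedge(b\sous a)
  -d\wedge\big(c\sous(b\sous a)\big),
\end{equation*}
in agreement with the value found in \cite{ChFine}.

\end{document}
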